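\documentclass[prd,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\E}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Scalar spectra in loop quantum cosmology with initial conditions in the infinite past}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article deals with scalar perturbations in loop quantum cosmology when their initial conditions are moved to the infinite past of the contracting phase. Potentials $V\propto|\varphi|^n$ are treated analytically, with metric perturbations included. We show that the ultraviolet spectrum is insensitive to the initial time, uniformly over the whole past, for $n=4$ and $n\ge5$, and that this fails for every $1<n<4$. For $2<n<4$ an asymptotic vacuum exists although $z''/z$ is unbounded. Its infrared slope is $3(n-2)/(n-1)$, unless one background constant vanishes. In the ultraviolet, the logarithm of its spectrum grows as $k^{3/(4-n)}$ outside a set of wave numbers of vanishing density. We determine the coefficient, which is the same in the dressed metric and deformed algebra approaches. For the quadratic potential, the ultraviolet dependence on the initial time is obtained in closed form.
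\end{abstract}

\maketitle

\section{Introduction}

Primordial spectra are among the few quantities through which quantum gravity might be confronted with data. In loop quantum cosmology (LQC, see \cite{AS}) the Universe contracts, bounces and then inflates. A prediction requires a state for the perturbations, and a causal reading of the model suggests fixing it as early as possible.

Barrau, Jamet, Martineau and Moulin \cite{BJMM} studied this problem numerically for monomial potentials, in the dressed metric \cite{AAN} and deformed algebra \cite{CMBG,Schander} approaches. They found that the ultraviolet (UV) spectrum hardly depends on the initial time or on the potential, while the infrared (IR) behavior ranges from $k^2$ to $k^3$. They also noticed that $z''/z$ can grow toward the past, which removes the usual criterion for a vacuum. UV insensitivity is also found with other states and quantizations, numerically \cite{AM,LOSW,XMT} and with analytic approximations of the bounce \cite{Zhu,Giesel}. These studies fix the state at a finite time, or leave out the oscillations of the inflaton before the bounce. To our knowledge, the limit of an infinitely early initial time has not been determined in the presence of these oscillations.

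Several ingredients are known from expanding universes. An oscillating field acts on average as a fluid with $w=(n-2)/(n+2)$ \cite{Turner} and squared sound speed $w$ \cite{JK,CMN}. It has a Jeans instability for $n=2$ \cite{JLM,CMN} and resonance bands otherwise \cite{GKLS,LA}, where the growth is commonly estimated by integrating a Floquet exponent. Resonant production of a second field before a bounce was studied in \cite{CBZ}.

Here we take the limit with controlled errors. We construct the asymptotic vacua, derive their spectra, and find for which potentials the UV conclusion of \cite{BJMM} survives. The classification covers all integers $n\ge2$ and all the exponents considered there.

\section{Generic framework}

\subsection{Equations and spectrum}

The background is flat and isotropic, with $\kappa=8\pi G$ and
\begin{equation}
H^2=\frac{\kappa}{3}\rho\Big(1-\frac{\rho}{\rho_c}\Big),\qquad
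\ddot\varphi+3H\dot\varphi+V_\varphi=0,\qquad V=\frac{\lambda}{n}|\varphi|^n,\quad n>1 .
\end{equation}
The bounce is at $t=\eta=0$, where we assume $\varphi\dot\varphi\neq0$. Backreaction is neglected. Let $z=a\dot\varphi/H$ and $\Omega=1-2\rho/\rho_c$, and let primes denote derivatives in conformal time $\eta$. The dressed metric equation, in the form used in \cite{BJMM}, is
\begin{gather}
v''+(k^2-U)v=0,\label{MS}\\
U=\frac{z''}{z}=a^2\Big(-V_{\varphi\varphi}+2H^2-2\kappa\Omega\frac{\dot\varphi V_\varphi}{H}-\frac72\kappa\Omega\dot\varphi^2+\frac{3\kappa}{\rho_c}\dot\varphi^4+\frac{\kappa^2\Omega^2\dot\varphi^4}{2H^2}\Big).\label{U}
\end{gather}
The background is fixed throughout. Constants may depend on it, but not on the initial time $t_i$, nor on $k$ unless $k$ is held fixed. We write $A\asymp B$ when $A/B$ lies between two positive constants.

The pole of $U$ at the bounce is harmless. There $\dot a=\dot\Omega=0$, and $\dot H=-\kappa\Omega\dot\varphi^2/2$ gives $\ddot H/\dot H=2\ddot\varphi/\dot\varphi$. Hence $z\propto\eta^{-1}(1+O(\eta^2))$ and $U=2/\eta^2+U_0+O(\eta^2)$. As the terms in $\eta^{-1}$ and $\eta$ are absent, the Frobenius series contain no logarithm. Solutions are meromorphic and have a unique real continuation. For $n<2$, $U$ is also singular at the zeros of $\varphi$, but it is integrable there.

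Let $[y,v]=yv'-y'v$. A mode function with $[v,\bar v]=i$ defines the quadratic form $\E(y)=2|[y,v]|^2$ on real solutions. This form is positive, has unit determinant, and determines $v$ up to a phase. The instantaneous vacuum of frequency $\varpi$ at time $t$ corresponds to
\begin{equation}
E^\varpi_t(y)=\varpi y^2+y'^2/\varpi .
\end{equation}
The Minkowski data of \cite{BJMM} correspond to $E_t\equiv E^k_t$.

The spectrum is read at a fixed time $t_e>0$ with $z(t_e)\ne0$, such as the end of inflation. If $g_k$ is the real solution with $g_k=0$ and $g_k'=-1/z$ at $t_e$, then
\begin{equation}
P(k)=\frac{k^3}{2\pi^2}\Big|\frac{v}{z}\Big|^2_{t_e}=\frac{k^3}{4\pi^2}\,\E(g_k).
\end{equation}
We fix a reference time $t_*<0$ and call $P_*$ the spectrum of $E_*=E_{t_*}$. The squeezing parameter $r$ of a state is defined by $e^{2r}=\max_y\E(y)/E_*(y)$. The state contains $N=\sinh^2r$ quanta at $t_*$, and
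\begin{equation}
e^{-2r}\le P/P_*\le e^{2r}.\label{sandwich}
\end{equation}

Equation (\ref{MS}) gives $|E_t'|\le|U|E_t/k$. For Minkowski data at a fixed $t_i$, one therefore has $P/P_*=1+O(1/k)$, as observed in \cite{BJMM}. The question is whether this is uniform, that is, whether
\begin{equation}
\lim_{k\to\infty}\ \sup_{t_i\le t_*}\Big|\frac{P(k;t_i)}{P_*(k)}-1\Big|=0 .\label{unif}
\end{equation}

\subsection{The remote contracting phase}

Let $f(\theta)$ solve $f_{\theta\theta}+|f|^{n-2}f=0$ with $f(0)=1$, $f_\theta(0)=0$. Call $2\ell$ its period and put $h=f_\theta$. Then $nh^2/2+|f|^n=1$, and the virial identity gives $\langle h^2\rangle=2/(n+2)$. We define an amplitude $\Phi$ and a phase $\theta$ by
\begin{equation}
\varphi=\Phi f(\theta),\qquad \dot\varphi=\omega\Phi h(\theta),\qquad \omega=\sqrt\lambda\,\Phi^{(n-2)/2},
\end{equation}
and we set
\begin{equation}
M=a\omega,\qquad q=\frac kM,\qquad \eps=-\frac H\omega=\Phi\sqrt{\frac{\kappa}{3n}\Big(1-\frac\rho{\rho_c}\Big)} .
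\end{equation}
The background equations become
\begin{equation}
\theta'=M(1-3\eps fh),\qquad \Phi'/\Phi=3M\eps h^2,\qquad \Hc\equiv a'/a=-M\eps .\label{bg}
\end{equation}
Toward the past $\rho$ decreases. It tends to zero by LaSalle's principle, since no orbit with $\rho>0$ has $\dot\varphi\equiv0$. We choose $t_*$ so that $\eps\le1/10$ and $\Omega\ge1/2$ for $t\le t_*$, and shift $\theta$ by periods so that $\theta_*\le-1$. Note that $\rho=O(\eps^n)$.

From (\ref{bg}), $d\eps^{-1}/d\theta=-3h^2+O(\eps)$, so $\eps\sim(n+2)/(6|\theta|)$. Moreover,
\[
\frac{d}{d\theta}\ln\big(a^{6/(n+2)}\Phi\big)=3\eps\,(h^2-\langle h^2\rangle)+O(\theta^{-2}).
\]
The integral of the right-hand side converges, as one sees by integrating by parts with $d\eps/d\theta=O(\theta^{-2})$. Hence, asymptotically,
\begin{equation}
M\sim M_0|\theta|^{\beta},\quad \beta=\frac{4-n}{3},\qquad |t|\propto|\theta|^{n/2},\qquad |\eta|\propto|\theta|^{(n-1)/3},\qquad a\propto|\eta|^{\gamma},\quad\gamma=\frac{n+2}{2n-2},\label{asym}
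\end{equation}
which defines the comoving scale $M_0>0$. Equation (\ref{U}) becomes
\begin{equation}
U=-M^2\big[W(\theta)-6n\eps|f|^{n-2}fh+O(\eps^2)\big],\qquad W=(n-1)|f|^{n-2}.\label{Uas}
\end{equation}
For $n\ge2$ the envelope of $U$ thus scales as $|t|^{4(4-n)/(3n)}$. For $n=3$ the exponent is $4/9$, which explains the value $0.45$ fitted in \cite{BJMM}.

\subsection{Regular variables}

The curvature perturbation $v/z$ is singular whenever $\dot\varphi=0$. We use instead the following exact decomposition of $Q=v/a$:
\begin{gather}
Q=ZR+Y\Pi,\qquad \dot Q=\dot ZR+\hat Y\Pi,\\
Z=\frac{\dot\varphi}{H},\qquad Y=\frac{H\varphi}{n\rho a^3},\qquad
\hat Y=\frac{H}{n\rho a^3}\Big[\frac n2\dot\varphi-\Big(3H+\frac{\dot H}{H}\Big)\varphi\Big].\nonumber
\end{gather}
The identity $n\dot\varphi^2/2+\varphi V_\varphi=n\rho$ gives $a^3(Z\hat Y-\dot ZY)=1$, so $(R,\Pi)$ is a canonical pair. At $k=0$, $Z$ is a solution. Then $\Pi$ is constant and $\dot R=\sigma\Pi$, with $\sigma Z=\hat Y-\dot Y$. Adding the force $-k^2aQ$ to the equation for $a^3\dot Q$ leads to
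\begin{gather}
\dot R=\sigma\Pi+k^2aYQ,\qquad \dot\Pi=-k^2aZQ,\label{RP}\\
\sigma=\frac{\kappa}{3na^3}\Big[\frac{n-2}{2}\Big(1-\frac{\rho}{\rho_c}\Big)-\frac{3H\varphi\dot\varphi}{\rho_c}\Big].\nonumber
\end{gather}

\subsection{Two facts about phases}

A large $r$ does not by itself imply a large spectrum, because the modes can interfere destructively. Two facts will control this. For a real solution $y$, let $\psi_y=\arg(y'+iky)$ at $t_*$. Let $u$ be the solution with $u=0$, $u'=1$ at $t_i$.

(F1) {\it The total variation of $\psi_g$ on $1\le k\le K$ is $O(K)$.}

Integrating (\ref{MS}) along a path that goes around the pole shows that $g_k(t_*)$ and $g_k'(t_*)$ are even entire functions of $k$ of exponential type. By Jensen's formula, $F_\chi(k)=kg_k\cos\chi-g_k'\sin\chi$ has at most $CK-\log_2|F_\chi(1)|$ zeros in $|k-1|\le K$. The total variation is the integral over $\chi\in[0,\pi]$ of the number of zeros in $[1,K]$, and $\log|F_\chi(1)|$ is integrable in $\chi$.

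(F2) {\it For every $L$, one has $\partial_k\psi_u\ge L-1$ when $k$ and $|t_i|$ are large enough.}

The identity $(u'\partial_ku-u\,\partial_ku')'=2ku^2$ gives
\begin{equation}
\partial_k\psi_u=\frac{uu'+2k^2\int_{\eta_i}^{\eta_*}u^2d\eta}{k^2u^2+u'^2}.\label{pruefer}
\end{equation}
On $[\eta_*-L,\eta_*]$, $k^2u^2+u'^2$ is constant up to a relative error $O(1/k)$. Integrating $(uu')'=u'^2-(k^2-U)u^2$ then shows that this interval contributes $L+O(1/k)$. The rest of the integral is positive, and the term $uu'$ contributes at most $1/(2k)$ in modulus.

\section{Quadratic potential}

Here $\omega=m$ and $f=\cos\theta$. Since $U\sim-a^2m^2$, the natural instantaneous vacuum has $\varpi^2=k^2+a^2m^2$, and we use it in this section.

\begin{result}\label{r1}
Let $n=2$.

(i) For every $k>0$ outside a discrete set, $P(k;t_i)\sim C(k)\,t_i^2$ as $t_i\to-\infty$, with $C(k)>0$. The spectrum also diverges for Minkowski data, so (\ref{unif}) fails.

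(ii) Let $k\to\infty$ while $x=k^2/(ma^2|H|)$, evaluated at $t_i$, stays in a compact subset of $(0,\infty)$. There are phases $\chi_k$ such that
\begin{equation}
P/P_*=x^2\big[C_2(x)^2+C_3(x)^2\big]+o(1),\qquad C_l=j_l\cos\chi_k+y_l\sin\chi_k,\label{bessel}
\end{equation}
where $j_l,y_l$ are the spherical Bessel functions. Moreover,
\begin{equation}
N=\frac{9}{4x^2}+\frac{27}{2x^4}+\frac{225}{4x^6}+o(1).\label{N}
\end{equation}
\end{result}

For (i), fix $k$. We have $a\asymp|t|^{2/3}$, $Z=O(1)$, $Y,\hat Y=O(t^{-2})$ and $\sigma=O(|t|^{-5})$. Thus
\[
|\dot R|\le C|t|^{-4/3}|R|+C|t|^{-10/3}|\Pi|,\qquad |\dot\Pi|\le C|t|^{2/3}|R|+C|t|^{-4/3}|\Pi| .
\]
Integrating backward from a time $t_1$ gives $|\Pi|\le C(|\Pi(t_1)|+|t|^{5/3}\sup_{[t,t_1]}|R|)$. By Gronwall's lemma, $R$ then converges to a limit $R_\infty$, locally uniformly in complex $k$, and
\begin{equation}
(Q,\dot Q)=R_\infty\,(Z,\dot Z)+O(|t|^{-1/3}).\label{real}
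\end{equation}
The functional $R_\infty$ is nonzero, as the data $(R,\Pi)=(1,0)$ at a very early $t_1$ show. Every mode function is therefore asymptotically a constant multiple of one real function, and there are no positive-frequency solutions in the past. Since $mZ^2+\dot Z^2/m\to6m/\kappa$,
\[
\frac{P(k;t_i)}{a^3(t_i)}\longrightarrow\frac{3mk^3}{2\pi^2\kappa}R_\infty[g_k]^2 .
\]
For Minkowski data, (\ref{real}) gives $P\ge c\,a^2(t_i)$ with $c>0$ whenever $R_\infty[g_k]\ne0$.

It remains to show that the entire function $R_\infty[g_k]$ is not identically zero. If $t_i$ is a zero of $\varphi$, then $Y(t_i)=0$ and $u$ spans the kernel of $R(t_i)$. Along these times the direction of $u$ converges to $\ker R_\infty$, locally uniformly in $k$. By (F2), the phase of this kernel grows faster than linearly in $k$. By (F1), it cannot be the phase of $g_k$.

For (ii), put $\nu=\sqrt{1+q^2}$ and $c_0=\sqrt\varpi\,y+iy'/\sqrt\varpi$, so that $|c_0|^2=E^\varpi_t(y)$. Equations (\ref{MS}) and (\ref{Uas}) give
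\begin{equation}
\frac{c_0'}{M}=-i\nu c_0-\frac{\eps}{2\nu^2}\bar c_0-\frac{3i\eps}{\nu}\sin2\theta\,(c_0+\bar c_0)+O(\eps^2/\nu)|c_0| .\label{c0}
\end{equation}
At a general time $x=q^2/\eps$, which is asymptotic to the monotone variable $\tilde x=\frac32(k/M_0)^2|\theta|^{-1/3}$. We split the evolution at a large fixed value $\tilde x=x_1$.

Before $x_1$, write (\ref{c0}) as an equation in $\tilde x$ for $c=e^{i\theta}c_0$, using $d\tilde x/d\theta\sim q^2/2$. Its coefficients are bounded. Up to $o(1)$, they are trigonometric polynomials in $\theta$, whose frequency in $\tilde x$ diverges with $k$. By the Arzel\`a--Ascoli theorem and the Riemann--Lebesgue lemma, the propagator converges to that of
\[
\frac{dc}{dx}=-ic+\frac3x\,\bar c .
\]
The solutions are the real multiples of $x(C_2-iC_3)$. They agree with the averaged solutions of \cite{CMN}.

After $x_1$, write $c_0=|c_0|e^{-i\vartheta}$, so that $\vartheta'/M=\nu+O(\eps)$. Up to $O(\eps^2/\nu)$, the rate $(\ln|c_0|)'/M$ is a linear combination of the real parts of $\eps\nu^{-j}e^{2i(\vartheta+l\theta)}$, with $j=1,2$ and $l=0,\pm1$. We integrate these terms by parts. The resulting amplitudes $\eps\nu^{-j}/(\nu+l)$ are at most $2/x$, and their logarithmic $\theta$-derivatives are $O(\eps)$. Also, $\int(\eps/x)d\theta=O(1/x_1)$ and $\int(\eps^2/\nu)d\theta=O(1/k)$. Hence $\ln|c_0|$ changes by $O(1/x_1+1/k)$ up to $t_*$.

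Since $x^2(C_2^2+C_3^2)\to1$ at large $x$, letting $x_1$ tend to infinity slowly enough gives (\ref{bessel}). The argument applies to every real solution, and the average of $\E/E_*$ over phases is $1+2N$. Equation (\ref{N}) then follows from
\[
x^2(j_2^2+y_2^2)=1+\frac3{x^2}+\frac9{x^4},\qquad x^2(j_3^2+y_3^2)=1+\frac6{x^2}+\frac{45}{x^4}+\frac{225}{x^6}.
\]

The scale $x\sim1$, above which the initial time is forgotten, thus moves to the UV as $|t_i|^{1/6}$. The simulation of the quadratic potential in \cite{BJMM} covers about three oscillations before the bounce, too few to show this drift.

\section{Generalized potentials}

\subsection{Resonant amplification}

Let $T(q)$ be the monodromy matrix, over the period $\ell$ of $W$, of Hill's equation
\begin{equation}
y_{\theta\theta}+(q^2+W)y=0.\label{hill}
\end{equation}
Let $e^{\ell\mu(q)}$ be its spectral radius. The Floquet exponent $\mu$ depends only on $n$ and $q$, and is continuous in the complex plane. If $q^2$ is not real, no eigenvalue of $T$ has modulus one and $(0,1)$ is not an eigenvector. Otherwise $q^2$ would be an eigenvalue of a self-adjoint boundary value problem. In particular, $\mu$ is harmonic in the open first quadrant.

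\begin{result}\label{r2}
Set Minkowski data at $\theta=-\Lambda$. Let $k=pM_0\Lambda^\beta$, with $p$ in a compact interval $I\subset(0,\infty)$, and define
\begin{equation}
G(p)=\int_0^1\mu(ps^{-\beta})\,ds .
\end{equation}
As $\Lambda\to\infty$, $r/\Lambda\le G+o(1)$ uniformly on $I$, and $r/\Lambda\to G$ in Lebesgue measure. If $n\ne4$, both statements also hold for $\ln(P/P_*)/(2\Lambda)$.
\end{result}

The difficulty is that successive bands could cancel each other. We avoid it by making $p$ complex and using subharmonicity, an idea familiar from the theory of Lyapunov exponents \cite{CS}.

{\it Upper bound.} The vector ${\bf v}=(M^{1/2}v,M^{-1/2}v')$ obeys the first-order form of (\ref{hill}), up to coefficients $O(\eps(1+|q|^2+W))$. Fix $\delta>0$ and consider $\theta=-s\Lambda$ with $\delta\le s\le1$. On this interval, the transfer matrix over one period is $T(ps^{-\beta})+o(1)$, uniformly for bounded complex $p$.

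Group the periods into blocks of $2^j$. The functions $2^{-j}\ln\|T^{2^j}\|$ decrease to $\ell\mu$, locally uniformly by Dini's theorem. Let $\Lambda\to\infty$ and then $j\to\infty$. The transfer matrix over the whole interval has norm at most $\exp[\Lambda G_\delta(p)+o(\Lambda)]$, where $G_\delta=\int_\delta^1\mu(ps^{-\beta})ds$.

{\it Complex $p$.} Let $F_\Lambda(p)=\Lambda^{-1}\ln|{\bf v}(-\delta\Lambda)|$ for the solution with ${\bf v}(-\Lambda)=(0,1)$. Fix $p$ in the open first quadrant. In a continuous eigenbasis of $T(ps^{-\beta})$, each period acts as ${\rm diag}(\tau,1/\tau)+o(1)$, where $|\tau|=e^{\ell\mu}$ stays away from $1$. The initial vector lies in a cone $|v_-|\le C|v_+|$, with $C$ independent of $\Lambda$ modulo $\ell$ by compactness. Each period preserves this cone and multiplies $v_+$ by $\tau(1+o(1))$. Hence $F_\Lambda(p)\to G_\delta(p)$.

{\it Real $p$.} Consider the upper half-disk with diameter $I$. There $F_\Lambda$ is subharmonic, $G_\delta$ is harmonic, and both are continuous up to the boundary. If $m_0$ is the harmonic measure of an interior point $p_0$, then
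\[
\int(G_\delta-F_\Lambda)\,dm_0\le G_\delta(p_0)-F_\Lambda(p_0)\longrightarrow0 .
\]
The integrand is at least $-o(1)$ by the upper bound. Thus $F_\Lambda\to G_\delta$ in $L^1(m_0)$, and so in Lebesgue measure on $I$.

On the remaining interval $[-\delta\Lambda,\theta_*]$, take $\varpi^2=k^2+M^2$. Then
\[
|(\ln E_t^\varpi)'|\le\frac{|\varpi'|+|U+M^2|}{\varpi}\le CM(1+W),
\]
so logarithms of norms change by $O(\delta\Lambda)$. The same estimate, applied to (\ref{hill}), shows that $\mu$ is bounded on the real axis. Passing from one norm to another costs $O(\ln\Lambda)$. Letting $\delta\to0$ proves the claims for $r$, and also that $\ln E_*(u)/(2\Lambda)\to G$ in measure.

{\it The spectrum.} Its upper bound follows from (\ref{sandwich}). For the lower bound, $g_k(t_i)=[g_k,u]$ gives
\begin{equation}
P/P_*\ge kE_*(u)\sin^2\Delta,\qquad\Delta=\psi_u-\psi_g .\label{dip}
\end{equation}
The phase of $u$ evolves by $\psi'=k-(U/k)\sin^2\psi$, so it is bounded by a power of $\Lambda$. Let $\mathcal B$ be the set of wave numbers in the considered range for which $|\sin\Delta|<\Lambda^{-C_1}$. Changing variables from $k$ to $\Delta$ shows that $\int_{\mathcal B}\partial_k\Delta\,dk$ is smaller than any prescribed power of $1/\Lambda$ if $C_1$ is large.

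If $n<4$, the range of $k$ has length $K\asymp\Lambda^\beta\to\infty$. Facts (F1) and (F2) give $(L-1)|\mathcal B|\le CK$ for every $L$ and large $\Lambda$. Hence $|\mathcal B|=o(K)$, and (\ref{dip}) gives the claim.

If $n>4$, then $k\to0$. We use the phases $\arg(y'+iy)$ instead, which changes (\ref{dip}) only by powers of $k$. Now $\partial\psi_g/\partial k^2$ is bounded, while $\partial\psi_u/\partial k^2=\int u^2d\eta/(u^2+u'^2)$. By compactness of the set of directions at $t_*$, the latter diverges if no nonzero solution at $k=0$ is square integrable in the past. For such a solution, (\ref{RP}) gives $R=R_\infty+\Pi\int_{-\infty}^\eta a\sigma\,d\eta$, so $|R|\ge c|\eta|/a^2$ at early times. Since $aY=O(1/(aM))$, one has $|v|\ge c|\eta|/a$ during a fixed fraction of each period. This grows because $\gamma<1$. Thus $\partial\Delta/\partial k^2\ge1$, and $\mathcal B$ again has vanishing relative measure. This completes the proof.

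We next check that the amplification is really present. At $q=0$, Eq.~(\ref{hill}) has the antiperiodic solution $h$, with one zero per period. So $q^2=0$ is an edge of the first finite instability interval, and all later ones lie at $q^2>0$ \cite{MW}. The following facts hold for a real, integrable, periodic $W$ \cite{Borg,Hoch}:
\begin{itemize}
\item if no finite instability interval is open, $W$ is constant;
\item if exactly one is open, $W_{\theta\theta}=-3W^2+c_1W+c_2$;
\item if finitely many are open, $W$ is smooth.
\end{itemize}
Near a zero $\theta_0$ of $f$, $W$ behaves as $|\theta-\theta_0|^{n-2}$. For $n>4$ this is a degenerate critical point, which a nonconstant solution of the second-order equation cannot have. Hence $\mu(q)>0$ for some $q>0$. For $n<4$, $n\ne2$, $W$ is not smooth, so infinitely many intervals are open and
\begin{equation}
G(p)>0\quad\hbox{for all }p>0 .
\end{equation}
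Together with Result~\ref{r1}, this disproves (\ref{unif}) for every $1<n<4$. Since $p$ can be arbitrarily large, it is not enough to require that $|U|/k^2$ be below some small threshold at the initial time.

For $2<n<4$ and $n\ge5$ we shall use
\begin{equation}
\alpha=\frac{3}{4-n},\qquad \Gamma_n=|\alpha|\int_0^\infty\mu(q)\,q^{-\alpha-1}dq>0 .\label{Gamma}
\end{equation}
The integral is shown below to be finite. The notation $F(k)\simeq Ck^\alpha$, as $k^\alpha\to\infty$, will mean two things. First, $\limsup F/k^\alpha\le C$. Second, for each $\delta>0$, the fraction of $[K,2K]$ on which $F<(C-\delta)k^\alpha$ tends to zero.

\subsection{The acoustic vacuum}

One might suspect that this amplification is due to a poor choice of initial data. For $2<n<4$ it persists in the asymptotic vacuum, which we now construct. Define
\begin{equation}
w=\frac{n-2}{n+2},\qquad\sigma_0=\frac{\kappa(n-2)}{6n},\qquad X_1=aR,\qquad kX_2=\Hc aR+\frac{\sigma_0\Pi}{a}.
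\end{equation}
The ground state of a sound wave of frequency $\sqrt w\,k$ corresponds to the unit-determinant form
\begin{equation}
\E_t^{\rm ac}=\frac{k}{\sigma_0}\Big(\sqrt w\,X_1^2+\frac{X_2^2}{\sqrt w}\Big).
\end{equation}

\begin{result}\label{r3}
Let $2<n<4$. For every $k>0$, $\E^{\rm ac}_t$ converges as $t\to-\infty$ to a state $\E^{\rm in}$. As $k\to\infty$,
\begin{equation}
r^{\rm in}\simeq\Gamma_n(k/M_0)^\alpha,\qquad \ln P^{\rm in}\simeq2\Gamma_n(k/M_0)^\alpha .\label{law}
\end{equation}
If the $k=0$ solution $g_0$ has $R_\infty\equiv\lim_{t\to-\infty}R\ne0$, then as $k\to0$,
\begin{equation}
P^{\rm in}\asymp k^{3(n-2)/(n-1)} .\label{IR}
\end{equation}
\end{result}

{\it Existence.} The system (\ref{RP}) is exactly equivalent to
\begin{align*}
X_1'&=kX_2+(a^3\sigma/\sigma_0-1)(kX_2-\Hc X_1)+k^2a^2Yv,\\
kX_2'&=(a''/a)X_1+\Hc(X_1'-kX_2)-\sigma_0k^2Zv,\\
v&=ZX_1+a^2Y(kX_2-\Hc X_1)/\sigma_0 .
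\end{align*}
Put $\zeta=\sqrt{3n/\kappa}$ and $b=\sigma_0\zeta^2=(n-2)/2$. Up to factors $1+O(\eps)$, one has $Z=-\zeta h$, $a^2Y=-f/(\zeta M)$ and $a^3\sigma=\sigma_0$. Also $a''/a=O(\eps^2M^2)$. For $q\le1$ it follows that
\begin{equation}
\frac{dX}{d\theta}=q\begin{pmatrix}qfh&1+q^2f^2/b\\-bh^2&-qfh\end{pmatrix}X+O\Big(\eps q+\frac{\eps^2}{q}\Big)|X| .\label{ac}
\end{equation}
Because $0<\beta<1$, the error is integrable in the past. Its integral up to a given time is $O(q+\eps/q)$, uniformly in $k$.

Freeze $q$ and drop the error. The monodromy matrix is then $\exp[\ell qL(q)]$, where $L$ is traceless and analytic near $q=0$. Since $b\langle h^2\rangle=w$,
\[
L(0)=\begin{pmatrix}0&1\\-w&0\end{pmatrix}.
\]
For small real $q$, the eigenvalues of $L$ are $\pm ic_s(q)$, with $c_s$ real and $c_s(0)=\sqrt w$. By Floquet's theorem, a transformation $X=S(\theta,q)\Xi$, periodic in $\theta$ and analytic in $q$, reduces the frozen system to $d\Xi/d\theta=iqc_s\,{\rm diag}(-1,1)\,\Xi$. We normalize it so that $\E^{\rm ac}_t=(k/\sigma_0)|\Xi|^2(1+O(q))$.

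Apply the same transformation to (\ref{ac}). As $dq/d\theta=O(\eps q)$, we get $d\ln|\Xi|/d\theta=O(\eps q+\eps^2/q)$. The limit therefore exists, and there is a $q_0>0$ such that
\begin{equation}
\big|\ln(\E^{\rm ac}_t/\E^{\rm in})\big|\le C(q+\eps/q)\qquad\hbox{whenever }q\le q_0 .\label{acbound}
\end{equation}
Direct differentiation shows that $y=hX_1+qfX_2/b$ maps the frozen system to (\ref{hill}), with determinant $q/b$. Hence $\mu=0$ on $(0,q_0]$. Since $\mu$ is bounded, $\Gamma_n$ is finite.

{\it Ultraviolet.} For $k\in[K,2K]$, choose $\Lambda$ so that $p\in[q_0/4,q_0/2]$. At that time, (\ref{acbound}) gives $\E^{\rm in}\asymp\E^{\rm ac}_t$. Also $v=O(|X|)$ and $v'=O(k|X|)$, so $E_t\le C\E^{\rm ac}_t$. The reverse bound follows because both forms have unit determinant. Result~\ref{r2} therefore applies to $\E^{\rm in}$. The substitution $q=ps^{-\beta}$ gives
\[
\Lambda G(p)=\Lambda p^\alpha\,\alpha\int_p^\infty\mu\,q^{-\alpha-1}dq=\Gamma_n(k/M_0)^\alpha .
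\]
Finally $\ln P_*=O(k)$, because the transfer matrix from $t_*$ to $t_e$ has unit determinant and is of exponential type. As $\alpha>3/2$, this proves (\ref{law}).

{\it Infrared.} Fix a small $\delta$ and consider $-\delta/k\le\eta\le\eta_*$. In conformal time, (\ref{RP}) reads
\[
R'=\big[a\sigma+O(q^2/a^2)\big]\Pi+O(k^2/M)R,\qquad \Pi'=O(k^2a^2)R+O(k^2/M)\Pi .
\]
Here $a\sigma=O(a^{-2})$ is integrable, and $\int k^2M^{-1}d\eta=O(k)$. For the solution $g_k$, the second equation gives $\Pi=\Pi_*(1+O(k))+O(k^2a^2|\eta|)\sup|R|$. The first then gives
\[
R=R_*-\Pi_*\int_\eta^{\eta_*}a\sigma\,d\eta+O(k)+O(\delta^2+k)\sup|R| .
\]
Hence $R$ is bounded, and $R=R_\infty+O(\delta^2)+o(1)$ at $\eta=-\delta/k$. There $ka^2\to\infty$, so $|X|\asymp a\asymp k^{-\gamma}$. Also $q\to0$ and $\eps/q=O(1/\delta)$. By (\ref{acbound}), $P^{\rm in}\asymp k^{4-2\gamma}$, which is (\ref{IR}).

The slope equals $12w/(1+3w)$, the value known for a contracting perfect fluid \cite{PPP}. It is $1$ for $n=5/2$ and $3/2$ for $n=3$, below the range found in \cite{BJMM} with finite initial times.

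The squeezing parameter between two states is a distance. The law for $r$ in (\ref{law}) thus holds for any state of the kind considered here that contains $e^{o(k^\alpha)}$ sound quanta in the past. Conversely, a state with bounded $N$ at $t_*$ is squeezed by $r\simeq\Gamma_n(k/M_0)^\alpha$ relative to $\E^{\rm in}$. One cannot have both a vacuum in the infinite past and unexcited UV modes at the end of the oscillations.

For $1<n<2$, Eq.~(\ref{ac}) still holds, but $w<0$ and $c_s$ is imaginary. In the variable $\int q|c_s|d\theta$, the system is an integrable perturbation of ${\rm diag}(1,-1)$. By Levinson's theorem \cite{CL}, it has solutions asymptotic to the unperturbed ones, with $\ln|X|\sim\pm\sqrt{|w|}\,k|\eta|$. As for $n=2$, one real solution dominates every mode function in the past.

\subsection{Steeper potentials}

\begin{result}\label{r4}
(i) For $n\ge5$, Minkowski data converge as $t_i\to-\infty$ for every $k>0$. At large $k$, $P/P_*=1+O(k^{-2})$ uniformly in $t_i\le t_*$. The limiting state obeys (\ref{law}) as $k\to0$, with $\alpha<0$.

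(ii) For $n=4$, $P/P_*=1+O(k^{-1})$ at large $k$, uniformly in $t_i\le t_*$. A Floquet vacuum exists in the infinite past whenever $k>0$ and $k^2/M_0^2\notin[3/2,\sqrt3]$.
\end{result}

Both parts use quadratic invariants of the Lewis type \cite{Lewis}. For any function $A$, the form
\begin{equation}
J=Av'^2-A'vv'+\big[\tfrac12A''+(k^2-U)A\big]v^2\label{J}
\end{equation}
satisfies $J'=\big[\frac12A'''+2(k^2-U)A'-U'A\big]v^2$.

Let $n\ge5$. By (\ref{U}), $U/M^2+W$ is a polynomial in $\Phi$, $h$ and $|f|^{n-2}f$, with coefficients smooth in $\rho$. Since $W$ has three bounded derivatives, (\ref{bg}) gives $|d^jU/d\eta^j|\le CM^{2+j}$ for $j\le3$. Take $A=1+U/(2k^2)$. At large $q$,
\[
J=kE_t\,(1+O(q^{-2})),\qquad J'=\frac{U'''-6UU'}{4k^2}\,v^2,
\]
so $d\ln J/d\theta=O(q^{-4})$. This is integrable because $4\beta\le-4/3$. Hence $E_t$ has a limit $\E^{\rm in}$, and
\begin{equation}
|\ln(E_t/\E^{\rm in})|\le C\big(q^{-2}+|\theta|q^{-4}\big)\label{bd}
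\end{equation}
whenever $q$ is large. For large $k$ this is $O(k^{-2})$ at all $t\le t_*$, which is the uniform bound.

For $k\to0$, apply Result~\ref{r2} on $I=[p_1,2p_1]$ with $p_1$ large. One has
\[
\Lambda G(p)=(k/M_0)^\alpha\,|\alpha|\int_0^p\mu\,q^{-\alpha-1}dq .
\]
Since $|\alpha|\le3$, the error (\ref{bd}) is at most $C+C(k/M_0)^\alpha/p$. The state $\E^{\rm in}$ does not depend on $p_1$, so comparing two values of $p_1$ shows that the integral stays bounded. Letting $p_1\to\infty$ proves (\ref{law}).

Now let $n=4$. The variable $\xi=\sqrt\lambda\,a\varphi$ obeys $\xi''+\xi^3=(a''/a)\xi=O(\eta^{-2})$, and $e=2\xi'^2+\xi^4$ tends to $M_0^4$. Equation (\ref{Uas}) becomes
\[
U=-3\xi^2+4k^2j\,\xi^3\xi'+O(\eta^{-2}),\qquad j=\frac{6\eps}{k^2M^3}.
\]
The middle term comes from the metric perturbation. It decays only as $1/\eta$ and has to be removed. Let $D=\xi'\partial_\xi-\xi^3\partial_{\xi'}$ and
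\[
{\sf A}=\begin{pmatrix}0&1\\-k^2-3\xi^2&0\end{pmatrix},\qquad
{\sf S}=\begin{pmatrix}\xi^3\xi'&\xi'^2\\-\xi^6-k^2\xi'^2&-\xi^3\xi'\end{pmatrix}.
\]
A direct calculation gives
\[
D{\sf S}-{\sf AS}+{\sf SA}=\begin{pmatrix}0&0\\4k^2\xi^3\xi'&0\end{pmatrix}.
\]
Set $(v,v')^T=(1+j{\sf S})\tilde{\bf v}$. In the norm $E_t$ and for large $k$, $j{\sf S}=O(1/(k|\eta|))$, while $j'=O(k^{-2}\eta^{-2})$. It follows that
\[
\tilde{\bf v}'=\big[{\sf A}+O(k^{-1}\eta^{-2})\big]\tilde{\bf v}.
\]

Build (\ref{J}) on $\tilde{\bf v}$, with $U$ replaced by $-3\xi^2$, derivatives of $A$ taken with $D$, and
\[
A=k^4-\tfrac32k^2\xi^2-\tfrac92\xi'^2 .
\]
This is the product of Lam\'e solutions used in \cite{GKLS}, and it satisfies $\frac12D^3A+2(k^2+3\xi^2)DA+6\xi\xi'A=0$. The determinant of $J$ is annihilated by $D$. Evaluating it at $\xi=0$ gives
\[
\det J=k^2\big(k^4-\tfrac94e\big)\big(k^4-3e\big).
\]
For large $k$, $J=k^5E_t(1+O(1/k))$ and $(\ln J)'=O(k^{-1}\eta^{-2})$, which proves the uniform bound. For fixed $k$ outside the stated band, $J$ is definite at early times and $(\ln|J|)'=O(\eta^{-2})$. Then $|J|/\sqrt{\det J}$ converges, and its limit is the Floquet vacuum.

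Inside the band $\mu>0$ \cite{GKLS}, and Result~\ref{r2} gives $r/\Lambda\to\mu(k/M_0)$ in measure. For the quartic potential the resonance is thus confined to one comoving band and does not reach the UV.

\section{Deformed algebra}

In this approach the mode equation is \cite{CMBG}
\begin{equation}
v''+(\Omega k^2-U)v=0 .
\end{equation}
The sign change of $\Omega$ near the bounce is known to make the UV spectrum rise exponentially \cite{Schander,BJMM}.

\begin{result}
For $2<n<4$, Results~\ref{r2} and \ref{r3} hold in the deformed algebra approach, with the same $G$ and $\Gamma_n$.
\end{result}

We check each place where $k^2$ enters. As $\Omega'=0$ at the bounce, solutions are still meromorphic there. The transfer matrix from $t_*$ to $t_e$ is still entire and of exponential type, so (F1) and $\ln P_*=O(k)$ hold.

Before $t_*$, $\Omega$ is monotone, lies in $[1/2,1]$, and equals $1+O(\eps)$. In (\ref{pruefer}) the integrand becomes $\Omega u^2$. On any fixed interval and at large $k$, $\Omega k^2u^2+u'^2$ varies by a factor of at most $2+o(1)$. Thus (F2) holds with $L$ replaced by a fixed multiple of $L$.

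In the proof of Result~\ref{r2}, the one-period matrices change by $o(1)$, and one takes $\varpi^2=\Omega k^2+M^2$ on the last interval. Finally, replacing $k^2$ by $\Omega k^2$ in (\ref{RP}) adds $O(\eps q)$ to (\ref{ac}) and leaves the IR estimates unchanged. This proves the statement.

Signature change contributes at most $O(k)$ to $\ln P^{\rm in}$. The resonance contributes $k^2$ for $n=5/2$ and $k^3$ for $n=3$, so it is the leading effect in both approaches. It takes place at physical wave numbers $k/a$ of order $\omega$, and at the corresponding times both $\omega$ and $\rho$ tend to zero as $k\to\infty$. The squeezing is therefore produced far below the Planck scale.

\section{Conclusion}

We have followed scalar perturbations in LQC back to the infinite past of the contracting phase, for monomial potentials. Our findings are as follows.
\begin{itemize}
\item The UV spectrum is uniformly insensitive to the initial time for $n=4$ and $n\ge5$, and for no $1<n<4$. Among the exponents $4/3$, $2$, $5/2$, $3$ and $4$ studied in \cite{BJMM}, only the last has this property.
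\item The growth of $z''/z$ does not decide whether an asymptotic vacuum exists. There is an acoustic vacuum for $2<n<4$, a Floquet vacuum outside one band for $n=4$, and a Bunch--Davies vacuum for $n\ge5$. For $n\le2$ there are no positive-frequency modes in the past, and for $n=2$ the dependence on the initial time is given by (\ref{bessel}) and (\ref{N}).
\item In the asymptotic vacuum, $\ln P\simeq2\Gamma_n(k/M_0)^{3/(4-n)}$. This is a UV rise for $2<n<4$, common to both approaches, and an IR rise for $n\ge5$.
\end{itemize}
For $4<n<5$, Result~\ref{r2} holds, but we have not settled (\ref{unif}) or the existence of the vacuum. The constants $\Gamma_n$ are given by (\ref{Gamma}) and have not been evaluated numerically.

All these statements concern the linear theory. The rising spectra should not be read as predictions for the sky. They indicate that a vacuum in the infinite past cannot be combined with the neglect of backreaction. For $n<4$, the usual UV prediction rests on an additional assumption, namely that the observable modes are unexcited when the oscillations of the inflaton end.

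\end{document}
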